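# Sharp power weights for the fractional spherical maximal operator: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basak, Choudhary, Shen and Spector recently determined the power weights for which the fractional spherical maximal operator maps $L^p$ to $L^q$. We give a short proof of their theorem, including both endpoints, from classical unweighted estimates. Each critical sum over scales is handled by the same application of the Marcinkiewicz interpolation theorem.

## 1. Introduction

Let $n\ge2$, let $\sigma_t$ be normalised surface measure on the sphere $|y|=t$ in $\mathbb R^n$, and put
$$A_tf=f*\sigma_t,\qquad A_*^\alpha f=\sup_{t>0}t^\alpha|A_tf|.$$
Consider the points
$$O=(0,0),\quad P=\Big(\frac{n-1}n,\frac{n-1}n\Big),\quad Q=\Big(\frac{n-1}n,\frac1n\Big),\quad R=\Big(\frac{n^2-n}{n^2+1},\frac{n-1}{n^2+1}\Big).$$
Segments and polygons named by their vertices are open. Let $\Omega=OPQR\cup OP$. Thus $(1/p,1/q)\in\Omega$ means that $1<p\le q<\infty$ and
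$$\frac1p<\frac nq,\qquad \frac np<n-1,\qquad \frac{n+1}p-\frac{n-1}q<n-1. \tag{1}$$

**Theorem** ([BCSS, Theorem 1.3]). *Let $(1/p,1/q)\in\Omega$ and $\alpha=n/p-n/q$. The inequality*
$$\big\||x|^\beta A_*^\alpha f\big\|_q\le C\big\||x|^\beta f\big\|_p \tag{2}$$
*holds if and only if*
$$\frac1p-\frac nq\le\beta,\qquad \beta<n-1-\frac np,\qquad \beta\le n-1+\frac{n-1}q-\frac{n+1}p. \tag{3}$$

The two upper bounds differ by $(n-1)/q-1/p$. So the third condition is redundant on $OPQ\cup OP\cup OQ$, and the second is redundant on $OQR$. These are the two cases stated in [BCSS].

### Previous work

For $p=q$, Duoandikoetxea and Vega [DV], extending work of Rubio de Francia, proved the theorem except at $\beta=(1-n)/p$. J. Lee [JL] obtained this endpoint for $p\ge2$ and conjectured it for $p<2$. A partial off-diagonal range follows from Cowling, García-Cuerva and Gunawan [CGG].

The only proof of the full theorem known to us is that of [BCSS]. For the lower endpoint it quotes a weighted frequency-localised estimate from [JL] and extends it using the Agmon–Hörmander inequality. It then uses the Littlewood–Paley inequality for $q\ge2$, and weighted Lorentz-space interpolation to reach $q<2$. The upper endpoint requires a separate argument with a double decomposition into annuli.

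Independently, Fraccaroli, J. Lee, Lei, Roos and Seeger [FLLRS] proved the diagonal lower endpoint for $n\ge3$, simplifying [JL]. They use vector-valued interpolation, weighted Littlewood–Paley theory and a bootstrap.

### What is new

The contribution of this note is the proof, which rests on two observations.

1. A scale-by-scale estimate that holds for an open interval of input exponents can be summed over the scales with no loss (Lemma 1). Thus the lower endpoint follows from an estimate on a single small ball, with no orthogonality between frequencies. The same lemma handles the sums for $\beta=0$ and $\beta>0$.
2. The upper bounds in (3) say that $(1/p,1/q)$ lies in a dilate of the unweighted region. One pointwise inequality, (5) below, therefore covers all positive $\beta$, including the endpoint.

We quote no weighted inequality and no lemma of [BCSS], [FLLRS] or [JL]. We use no square function or bootstrap, and there is no separate case for $q<2$ or for either endpoint.

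## 2. Tools

Write $B_s=\{|x|<s\}$ and
$$M_kf=\sup_{2^k\le t\le2^{k+1}}|A_tf|,\qquad M=M_0.$$
"Scaling" refers to the identity $M_kf(x)=M[f(2^k\cdot)](2^{-k}x)$. Implicit constants depend only on $n$ and the exponents.

Estimates for these maximal operators extend from test functions to lower semicontinuous $f\ge0$ by monotone convergence, and then to Borel functions by majorisation. By positivity, it suffices to prove (2) for $f\ge0$.

We quote three unweighted results.

**(U1)** $A_*^0$ is bounded on $L^p$ for $p>n/(n-1)$ (Stein [St], Bourgain [B]).

**(U2)** $M:L^p\to L^q$ is bounded for $(1/p,1/q)\in\Omega\cup QR$ (Schlag [Sch], Schlag–Sogge [SS], S. Lee [SL, Theorems 1.1 and 1.4]).

**(U3)** Let $(p_0,q_0)=(2,\frac{2(n+1)}{n-1})$ if $n\ge3$, and $(p_0,q_0)=(\frac83,\frac{24}5)$ if $n=2$. If $j\ge1$ and $\widehat g$ is supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, then
$$\|Mg\|_{q_0}\lesssim2^{-j(n/q_0-1/p_0)}\|g\|_{p_0}.$$

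Note that $n/q_0-1/p_0>0$. For $n\ge3$, (U3) is the maximal form of the Strichartz estimate [SL, (1.10)]. For $n=2$, it is the maximal form of [SL, Proposition 1.2], which holds for $1/p+3/q=1$ and $q>14/3$. These are the estimates from which [SL] derives (U2), so all three inputs also underlie [BCSS].

We use the standard bounds $|\widehat{\sigma_1}(\xi)|+|\nabla\widehat{\sigma_1}(\xi)|\lesssim|\xi|^{-(n-1)/2}$ and
$$A_t\chi_{B_s}(x)\lesssim s^{n-1}\qquad(x\in\mathbb R^n,\ s>0,\ 1\le t\le2). \tag{4}$$

Finally, we use the Riesz–Thorin and Marcinkiewicz theorems [SW, Chapter V]. The latter includes the following restricted form. Suppose a sublinear operator satisfies $\|T\chi_E\|_q\lesssim|E|^{1/r}$ for $(1/r,1/q)$ on an open segment in $(0,1)^2$ that is neither horizontal nor vertical. Then $T:L^r\to L^q$ is bounded at each point of the segment with $r\le q$.

**Lemma 1 (summation).** *Let $1<p\le q<\infty$, and let $\rho>0$, $\rho\ne1$. Let $N_k$, $k\in\mathbb Z$, be nonnegative sublinear functionals on the measurable functions of a measure space $(X,\nu)$. Suppose that for every $r$ near $p$,*
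$$N_k(F)\le C_r\,\rho^{-k/r}\|F\|_{L^r(\nu)}\qquad(k\in\mathbb Z).$$
*Then*
$$\sum_k\big(\rho^{k/p}N_k(F)\big)^q\lesssim\|F\|_{L^p(\nu)}^q.$$

*Proof.* Give the point $k\in\mathbb Z$ mass $\rho^k$. If $N_k(F)>\lambda$, then $\rho^k<(C_r\|F\|_r/\lambda)^r$. Summing a geometric series shows that $F\mapsto(N_k(F))_k$ is of weak type $(r,r)$. By the Marcinkiewicz theorem, $\sum_k\rho^kN_k(F)^p\lesssim\|F\|_p^p$. Finally, $\ell^p\subset\ell^q$. ∎

This is the device in the classical proof of Paley's inequality; see [Hö]. A related lemma is used for angular sums in [LZ].

**The case $\beta=0$.** For $p=q$ this is (U1). For $p<q$, (U2) and scaling give
$$N_k(f):=2^{-kn/q}\|M_kf\|_q\lesssim2^{-kn/r}\|f\|_r$$
for $r$ near $p$. Lemma 1 with $\rho=2^n$ recovers the known bound
$$\|A_*^\alpha f\|_q^q\lesssim\sum_k\big(2^{k\alpha}\|M_kf\|_q\big)^q\lesssim\|f\|_p^q.$$

## 3. Positive exponents

**Lemma 2.** *Let $1<r,q<\infty$ with $q<nr$, and suppose that*
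$$0<b<n-1-\frac nr,\qquad b\le n-1+\frac{n-1}q-\frac{n+1}r.$$
*Then $\|Mf\|_{L^q(B_4)}\lesssim\||y|^bf\|_r$.*

*Proof.* If $q<r$, the hypotheses remain true with $q$ replaced by $r$, since $b<n-1-n/r\le n-1-2/r$. By Hölder's inequality on $B_4$, we may therefore assume $r\le q$.

Put $\theta=1-b/(n-1)\in(0,1)$. The hypotheses now say exactly that
$$(1/r,1/q)\in\theta\cdot(\Omega\cup QR).$$

Let $E$ be a Borel set and $s>0$. Split $E$ into its parts inside and outside $B_s$. Summing (4) over the radii $s,s/2,s/4,\dots$ for the first part gives
$$M(|y|^{-b}\chi_E)(x)\lesssim s^{n-1-b}+s^{-b}M\chi_E(x).$$
As in Hedberg's argument [He], we optimise by taking $s^{n-1}=M\chi_E(x)$, or letting $s\to0$ if this vanishes. The result is
$$M(|y|^{-b}\chi_E)\lesssim(M\chi_E)^\theta. \tag{5}$$

By (U2), at every point $(1/r,1/q)$ of $\theta\cdot(\Omega\cup QR)$ we get
$$\|M(|y|^{-b}\chi_E)\|_q\lesssim\|M\chi_E\|_{\theta q}^\theta\lesssim\|\chi_E\|_{\theta r}^\theta=|E|^{1/r}.$$
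Neither $OP$ nor $QR$ is horizontal or vertical. So each point of $\theta\cdot(\Omega\cup QR)$ lies on an open segment within that set which is neither horizontal nor vertical. The restricted Marcinkiewicz theorem shows that $g\mapsto M(|y|^{-b}g)$ maps $L^r$ to $L^q$. ∎

**Proof of (2) for $\beta>0$ satisfying (3).** Put $g=|y|^\beta f$.

If $t\le|x|/2$, then $|y|\ge|x|/2$ on the sphere $|y-x|=t$, so $|x|^\beta A_tf(x)\lesssim A_tg(x)$. If $t>|x|/2$ and $2^k\le t\le2^{k+1}$, then $|x|<2^{k+2}$. Hence
$$\big\||x|^\beta A_*^\alpha f\big\|_q^q\lesssim\|A_*^\alpha g\|_q^q+\sum_k\Big(2^{k(\alpha+\beta)}\|M_kf\|_{L^q(B_{2^{k+2}})}\Big)^q. \tag{6}$$
The first term is $\lesssim\|g\|_p^q$ by the case $\beta=0$.

For the sum, set
$$c=\beta+\frac{n+1}p,\qquad F=|y|^cf,\qquad d\nu=|y|^{-n-1}dy.$$
For $r$ near $p$, let $b=c-(n+1)/r$, so that $\||y|^bf\|_r=\|F\|_{L^r(\nu)}$.

Lemma 2 applies to these exponents. Its strict hypotheses hold at $r=p$, and hence nearby. Its non-strict hypothesis reads $c\le n-1+(n-1)/q$, which is the last condition in (3). After scaling, and using $n/r+b=c-1/r$, we obtain
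$$N_k(F):=2^{k(c-n/q)}\|M_kf\|_{L^q(B_{2^{k+2}})}\lesssim2^{k/r}\|F\|_{L^r(\nu)}.$$

Apply Lemma 1 with $\rho=1/2$. Since $c-n/q-1/p=\alpha+\beta$, the sum in (6) is $\lesssim\|F\|_{L^p(\nu)}^q=\|g\|_p^q$. ∎

Varying the input exponent with $q$ fixed also occurs in [BCSS, Lemma 2.10], where it produces a restricted-type bound.

## 4. Negative exponents

For $\delta=2^{-m}$ with $m\ge0$ an integer, write
$$\|u\|_{q,\delta}=\Big(\frac1{|B_\delta|}\int_{B_\delta}|u|^q\Big)^{1/q}.$$

**Lemma 3 (one ball).** *Let $1<r,q<\infty$ satisfy (1) with $r$ in place of $p$. We do not require $r\le q$. Then*
$$\|Mf\|_{q,\delta}\lesssim\delta^{-1/r}\|f\|_r.$$

The dyadic estimates used to prove this are of a known type; compare [DV, JL, BCSS]. The use of (U3) follows [JL], and the localisation to shells follows [FRS, FLLRS].

*Proof.* The left side increases with $q$. By increasing $q$, we may assume that $(1/r,1/q)$ lies in the open triangle $OQR$. We may also assume that $f$ is a Schwartz function.

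Take a Schwartz function $\phi$ with $\widehat\phi=1$ on $B_1$ and $\widehat\phi=0$ outside $B_2$. Put $\phi_j=2^{jn}\phi(2^j\cdot)$ and write
$$f=\phi_m*f+\sum_{j>m}f_j,\qquad f_j=(\phi_j-\phi_{j-1})*f.$$
For $1\le t\le2$ and $j\ge0$ we have
$$\|\sigma_t*\phi_j\|_1\lesssim1,\qquad\|\sigma_t*\phi_j\|_\infty\lesssim2^j, \tag{7}$$
the second bound by (4). Hölder's inequality then gives $M(\phi_m*f)\lesssim\delta^{-1/r}\|f\|_r$ pointwise.

Say that a point $(1/r,1/q)\in[0,1]^2$ has *gain* $e$ if
$$\|Mf_j\|_{q,\delta}\lesssim\delta^{-1/r}(2^j\delta)^{-e}\|f\|_r\qquad\text{for all }j>m\ge0.$$
A positive gain allows us to sum over $j>m$. It therefore suffices to show that every point of $OQR$ has positive gain. We start from four estimates.

| Point | Gain | Reason |
|---|---|---|
| $O=(0,0)$ | $0$ | (7) |
| $D=(1,0)$ | $-1$ | (7) |
| $S=(1/p_0,1/q_0)$ | $n/q_0-1/p_0>0$ | (U3) |
| $H=(1/2,1/2)$ | $(n-2)/2$ | (8) below |

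By the Riesz–Thorin theorem, applied after replacing the supremum by a measurable choice $t=t(x)$, gains interpolate linearly. We use this three times.

- The point $Q=\frac{n-2}nD+\frac2nH$ has gain $0$.
- The points $D,R,S$ lie in this order on the line $(n+1)/q=(n-1)(1-1/r)$. The gain equals $n/q-1/r$ at both $D$ and $S$, so $R$ has gain $0$. Hence every point of the triangle $OQR$ has gain $0$.
- Since the triangle is open, each of its points can be written as $\varepsilon S+(1-\varepsilon)X$ with $0<\varepsilon<1$ and $X\in OQR$. It therefore has positive gain.

It remains to prove the estimate at $H$, which is
$$\int_{B_\delta}(Mf_j)^2\,dx\lesssim\delta\,2^{-j(n-2)}\|f\|_2^2\qquad(j>m). \tag{8}$$

Let $\psi=\Delta^n\eta$, where $\eta\in C_c^\infty(B_1)$ and $\widehat\eta$ has no zero in $\{|\xi|\le2\}$. Any sufficiently concentrated nonnegative bump will do for $\eta$. Put $\psi_j=2^{jn}\psi(2^j\cdot)$. Dividing on the Fourier side, we can write $f_j=\psi_j*h$ with $\|h\|_2\lesssim\|f\|_2$. Then
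$$u(x,t):=A_tf_j(x)=K_t*h(x),\qquad K_t=\sigma_t*\psi_j.$$

The kernels $K_t$ and $2^{-j}\partial_tK_t$ are supported where $||z|-t|\le2^{-j}$. Their Fourier transforms are $O(2^{-j(n-1)/2})$, by the decay of $\widehat{\sigma_1}$ and $\nabla\widehat{\sigma_1}$ and because $\widehat\psi$ vanishes to order $2n$ at the origin. For $x\in B_\delta$, only the values of $h$ on the shell $||y|-t|\le2\delta$ contribute. Plancherel's theorem gives
$$\int_{B_\delta}\big(|u|^2+|2^{-j}\partial_tu|^2\big)\,dx\lesssim2^{-j(n-1)}\int_{||y|-t|\le2\delta}|h(y)|^2\,dy.$$
The integral of the right side over $1\le t\le2$ is at most $4\delta\,2^{-j(n-1)}\|h\|_2^2$. The fundamental theorem of calculus gives
$$\sup_{1\le t\le2}|u|^2\lesssim2^j\int_1^2\big(|u|^2+|2^{-j}\partial_tu|^2\big)\,dt,$$
and (8) follows. ∎

**Proof of (2) for $1/p-n/q\le\beta<0$.** Put $N_m(f)=\|Mf\|_{q,2^{-m}}$ for $m\ge0$, and $N_m=0$ for $m<0$. The conditions (1) are open, so Lemma 3 gives $N_m(f)\lesssim2^{m/r}\|f\|_r$ for all $r$ near $p$.

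On $B_1$ we have $|x|^{q\beta}\le|x|^{q/p-n}$. Lemma 1 with $\rho=1/2$ therefore yields
$$\int_{B_1}|x|^{q\beta}(Mf)^q\,dx\lesssim\sum_{m\ge0}\big(2^{-m/p}N_m(f)\big)^q\lesssim\|f\|_p^q.$$
By scaling,
$$2^{k\alpha}\big\||x|^\beta M_kf\big\|_{L^q(B_{2^k})}\lesssim2^{k\beta}\|f\|_p. \tag{9}$$

Again put $g=|y|^\beta f$. If $t\le2|x|$, then $|y|\le3|x|$ on the sphere $|y-x|=t$. Since $\beta<0$, this gives $|x|^\beta A_tf(x)\lesssim A_tg(x)$.

If $t>2|x|$ and $2^k\le t\le2^{k+1}$, then $x\in B_{2^k}$ and the sphere lies in $U_k=\{2^{k-1}<|y|<2^{k+2}\}$. Applying (9) to $f\chi_{U_k}$, we obtain
$$\big\||x|^\beta A_*^\alpha f\big\|_q^q\lesssim\|A_*^\alpha g\|_q^q+\sum_k\|g\chi_{U_k}\|_p^q\lesssim\|g\|_p^q.$$
The last step uses the case $\beta=0$, the inequality $p\le q$, and the bounded overlap of the $U_k$. ∎

## 5. Necessity

We use the standard examples, as in [DV, BCSS]. Assume (2), take $f=\chi_E$, and let $\delta>0$ be small. Each $E$ below is open, bounded and at positive distance from the origin.

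**First condition.** Let $E=\{||y|-1|<\delta\}$. Then $A_1f=1$ on $\{\delta/2<|x|<\delta\}$. So (2) gives $\delta^{\beta+n/q}\lesssim\delta^{1/p}$, which forces $\beta\ge1/p-n/q$.

**Second condition.** Let $E=\{1<|y|<2\}$. For $|x|>2$ we have $A_{|x|}f(x)\gtrsim|x|^{1-n}$. Thus $|x|^{\beta+\alpha+1-n}$ belongs to $L^q(\{|x|>2\})$, which forces $\beta<n-1-n/p$.

**Third condition.** Let $E=\{\delta<|y|<2\delta,\ |y_n|<4\delta^2\}$. Take $x=(x',x_n)$ with $|x'|<\delta$ and $1<x_n<2$. The sphere with centre $x$ and radius $|x|$ has equation
$$2x_ny_n=|y|^2-2x'\cdot y'.$$
All its points with $\delta<|y|<2\delta$ therefore lie in $E$, so $A_{|x|}f(x)\gtrsim\delta^{n-1}$. Now (2) gives
$$\delta^{\,n-1+(n-1)/q}\lesssim\delta^{\,\beta+(n+1)/p},$$
which forces the last condition in (3).

This completes the proof of the theorem. ∎
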